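\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{req}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cont}{cont}

\title{\bf Harnack inequalities and generalized principal eigenfunctions for general road-field and volume-surface systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Ducasse and Rossi proved a Harnack inequality for an elliptic system coupling a plane with a line, and used it to construct a generalized principal eigenfunction. They asked for a theory covering several roads, junctions, volume-surface systems and manifolds with boundary. We give such a theory, for divergence-form operators with measurable coefficients on strata of any dimensions. Our main result is that, up to dimension three, the Harnack inequality for the quotient of two positive solutions needs no bound of Kato or Morrey type. Its constant is $e^{C(1+\M)}$, where $\M$ is merely the total mass of the exchange rates, the potentials and the squared drifts. The adjoint system is assumed to have a positive supersolution, which is automatic for symmetric systems and for bounded coefficients. The exponential dependence is optimal, and no bound in terms of $\M$ exists in dimension four. The result appears to be new already for $-\Delta+q$ in $\R^3$ with $q\in L^1$.
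\end{abstract}

\section{Introduction}

\subsection{A model problem}

We begin with an example. Let $\mathcal O$ be a Lipschitz domain of $\R^2$ or $\R^3$, possibly unbounded, with boundary $\Gamma$. Consider
\begin{equation}\label{model}
\left\{\begin{array}{rll}
-D\Delta_\Gamma u&=\nu(x)v-\mu(x)u+\lambda u&\text{ on }\Gamma,\\
-d\Delta v&=a(x)v+\lambda v&\text{ in }\mathcal O,\\
d\,\partial_n v&=\mu(x)u-\nu(x)v&\text{ on }\Gamma,
\end{array}\right.
\end{equation}
where $d,D>0$, the functions $a,\mu,\nu$ are locally bounded, and $\mu,\nu\ge\e_0>0$. In the plane, $\mathcal O$ is a field bordered by a road. In space, it is a volume bounded by a membrane.

Positive solutions of \eqref{model} can have high peaks and deep troughs where the coefficients concentrate. We show that they all have the same ones. If $(u,v)$ and $(\tilde u,\tilde v)$ are positive solutions, then on every compact set
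\[
\max\Big\{\sup\frac u{\tilde u},\ \sup\frac v{\tilde v}\Big\}\le e^{C(1+\M)}\min\Big\{\inf\frac u{\tilde u},\ \inf\frac v{\tilde v}\Big\},
\qquad \M=\|\mu\|_{L^1}+\|\nu\|_{L^1}+\|a\|_{L^1}+|\lambda| .
\]
The norms are taken on a fixed larger compact set, and $C$ depends only on the geometry and on $d,D,\e_0$. No other information on $a,\mu,\nu$ enters. Section~\ref{s:results} states this for general systems, together with its consequences for the generalized principal eigenvalue.

\subsection{The road-field model and its extensions}

Berestycki, Roquejoffre and Rossi \cite{BRR} introduced the road-field model to describe biological invasions along a line of fast diffusion. In heterogeneous environments its study rests on a generalized principal eigenvalue, in the sense of \cite{BNV,BR}; see \cite{GMZ,BDR2}. Berestycki, Ducasse and Rossi \cite{BDR} built this theory for a straight road with constant diffusivities and exchange rates. They proved that a principal eigenfunction exists and that the eigenvalue is the limit of Dirichlet eigenvalues. Both facts follow from a Harnack inequality, whose proof uses reflection across the road and the constancy of the rates.

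In \cite[Section 1.6]{BDR} they list models outside the reach of these results: metric graphs, several roads, and volume-surface systems. They pose the problem of finding a formulation of elliptic operators on manifolds with boundary, with Harnack inequalities and eigenfunctions, that contains all these cases. The present paper answers this question. The strata may have any dimensions and may meet along irregular sets. They may communicate through exchange terms, or through continuity conditions of Kirchhoff or Wentzell type.

\subsection{The case of a single equation}\label{s:single}

For $-\Delta u+qu=0$ in $\R^n$, the classical Harnack inequality holds when $q$ is in the Kato class, for instance when $q\in L^p$ with $p>n/2$ \cite{AS,CFG}. It fails below this exponent. In $\R^3$, the function $u=|x|$ solves the equation with $q=2|x|^{-2}$ and vanishes at the origin. For $q\in L^1$ one can therefore only hope to compare solutions with each other. We prove that such a comparison, with a constant depending only on $\|q\|_{L^1}$, holds exactly when $n\le3$.

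For $-\Delta u+b\cdot\nabla u=0$, the constants are solutions, so the comparison is the classical inequality. That inequality is known for $b\in L^n$ \cite{Saf,NU}. For divergence-free drifts the exponent can be lowered to any $p>(n-1)/2$; see \cite{AD} and the references there. In $\R^3$ we obtain an a priori estimate with constant $\exp(C(1+\|b\|_{L^2}^2))$, with no condition on $\dv b$. Both the space $L^2$ and the form of this constant are optimal.

\subsection{Related works and perspectives}

Harnack inequalities for cooperative systems in a single domain are proved in \cite{CZ,BS}. An axiomatic approach to couplings is developed in \cite{Han}. Wentzell conditions are studied in \cite{LT}, harmonic functions on stratified sets in \cite{DPS}, and a field between two roads meeting at a corner in \cite{HL}.

Several ideas used below come from earlier work. The estimate of $\nabla\log u$ by the $L^1$ norm of the potential underlies the strong maximum principle in \cite{BP}. For one equation in the plane, such an estimate and the maximum principle suffice to bound oscillations. This argument goes back to Bers and Nirenberg \cite{BN}; see also Nakai \cite{Nak} for integrable potentials. Lemma~\ref{energy} is a localized form of the general relative entropy inequality of Michel, Mischler and Perthame \cite{MMP}. Cut-off functions that vary only on well-chosen spheres are used by Bella and Sch\"affner \cite{BeS} for non-uniformly elliptic equations. Their theorem does not apply here, because our weight has no a priori bound in any $L^p$. Lemma~\ref{good} overcomes this; its first estimate is related to the exponential trace inequalities in \cite{AH}. Finally, Theorem~\ref{classical} is proved by the classical method of Moser \cite{Mos} and Bombieri--Giusti \cite{BG}.

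We do not treat parabolic systems, exchanges between distant points, or non-divergence operators with measurable coefficients. The examples in the Appendix also leave open whether, for $n\ge4$, the Harnack constant of $-\Delta+b\cdot\nabla$ is controlled by $\|b\|_{L^{n-1}}$.

\section{Hypotheses and statement of the results}\label{s:results}

\subsection{Hypotheses and definitions}

\emph{The cells.} Let $Y$ be a locally compact, $\sigma$-compact metric space, which represents physical space. Let $X$ be a disjoint union of cubes $Q_i=[0,1]^{n_i}$, $n_i\ge1$, called \emph{cells}, each with its Lebesgue measure $dx$. A map $\pi:X\to Y$ places the cells in $Y$. We assume that $\pi$ is Lipschitz on each cell and that every compact subset of $Y$ meets only finitely many $\pi(Q_i)$.

The letter $\Omega$ always denotes a relatively compact open subset of $Y$ that meets $\pi(X)$. A \emph{cut-off in $\Omega$} is a function $\eta_0\circ\pi$, where $\eta_0\ge0$ is Lipschitz with compact support in $\Omega$.

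Functions of $H^1(Q_i)$ are identified with their quasi-continuous representatives on the closed cube. They are thus defined quasi-everywhere (q.e.), that is, outside a set of zero $H^1$-capacity. Suprema, infima and positivity are understood in this sense. A non-negative measure on $X$ is \emph{diffuse} if it is finite on each cell and vanishes on sets of zero capacity. We use the following standard facts \cite[Chapter 2]{FOT}.
\begin{itemize}
\item An inequality between quasi-continuous functions that holds a.e.\ on an open set holds q.e.\ there.
\item The set $\{|h|>t\}$ has capacity at most $t^{-2}\|h\|_{H^1}^2$. Every $H^1$-convergent sequence has a subsequence converging q.e.
\item On a cell, a diffuse measure gives uniformly small mass to sets of small capacity.
\end{itemize}

\emph{The coefficients.} Let $A$ be a measurable matrix field, not necessarily symmetric, bounded and uniformly elliptic on each cell. Let $b,c$ be vector fields, square integrable on each cell, and let $V$ be a diffuse measure.

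A \emph{coupling} is a non-negative measure $K$ on $X\times X$, carried by $\{(x,y):\pi(x)=\pi(y)\}$, whose marginals $K_1,K_2$ are diffuse. We are given three couplings, any of which may vanish: an arbitrary one $K$, a \emph{balanced} one $J$ (meaning $J_1=J_2$), and a symmetric one $P$, which describes perfect contacts. Set
\[
\m:=(|b|^2+|c|^2)\,dx+V+K_1+K_2 .
\]
Note that $J$ and $P$ do not contribute to $\m$.

We write $i\to j$ if $(K+J+P)(Q_i\times Q_j)>0$. \emph{Throughout the paper, this directed graph is assumed to be strongly connected.}

\medskip
\emph{The system.} Let $\Hs$ be the space of functions $u$ that belong to $H^1\cap L^2(\m+J_1)$ on each cell and satisfy $u(x)=u(y)$ for $P$-a.e.\ $(x,y)$. Those vanishing q.e.\ outside $\pi^{-1}(\Omega)$ form a Hilbert space $\Hs_\Omega$, with
\[
\|u\|_\Hs^2:=\sum_i\|u\|_{H^1(Q_i)}^2+\int u^2\,d(\m+J_1).
\]
For $u,\varphi\in\Hs$, one of which lies in some $\Hs_\Omega$, define
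\begin{equation}\label{form}
\begin{split}
\B(u,\varphi):={}&\int_X\big((A\nabla u+cu)\cdot\nabla\varphi+(b\cdot\nabla u)\varphi\big)\,dx+\int u\varphi\,dV\\
&-\int\varphi(x)u(y)\,dK+\int\varphi(x)\big(u(x)-u(y)\big)\,dJ .
\end{split}
\end{equation}
A function $u\in\Hs$ is a \emph{solution in $\Omega$} if $\B(u,\varphi)=0$ for all $\varphi\in\Hs_\Omega$. It is a \emph{supersolution in $\Omega$} if $\B(u,\varphi)\ge0$ for all $0\le\varphi\in\Hs_\Omega$. It is \emph{global} if this holds for every $\Omega$.

Potentials of either sign are allowed: the positive part goes into $V$, and the negative part is put on the diagonal in $K$. Fix a weight $\omega$, bounded between positive constants on each cell, and let $\langle u,\varphi\rangle:=\int u\varphi\,\omega\,dx$. The form $\B_\lambda:=\B-\lambda\langle\cdot,\cdot\rangle$ is again of type \eqref{form}. So is the adjoint $\B^*(u,\varphi):=\B(\varphi,u)$, which has transposed couplings and the same measure $\m$. As in \cite{BNV,BDR}, the \emph{generalized principal eigenvalue} is
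\[
\lambda_1:=\sup\{\lambda\in\R:\ \B_\lambda\text{ has a global supersolution }u\ge0,\ u\not\equiv0\},
\]
with $\sup\emptyset=-\infty$.

\medskip
\emph{Examples.}
\begin{enumerate}
\item \emph{Manifolds with boundary.} A connected Lipschitz manifold with boundary has a locally finite cover by bi-Lipschitz images of cubes whose relative interiors still cover it. Let $P$ identify the overlaps, and divide the coefficients by the multiplicity of the cover. This gives the divergence-form operators with conormal or Robin conditions. Each stratum below is treated in this way.
\item \emph{Road-field and volume-surface systems.} Testing \eqref{model} with $\varphi$ on $\Gamma$ and $\psi$ in $\mathcal O$ produces the term $\int_\Gamma(\mu u-\nu v)(\varphi-\psi)$. Its diagonal part defines $V$ and its cross terms define $K$. If $\mu/\nu$ is constant, the unknown $U=(\mu/\nu)u$ turns it into $\int_\Gamma\nu(U-v)(\varphi-\psi)$, a balanced coupling. There may be any number of fields and of curved or crossing roads. The system of \cite{BDR} is a particular case.
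\item \emph{Junctions.} A metric graph with Kirchhoff conditions is obtained by taking the edges as cells and letting $P$ identify their endpoints. Surfaces meeting along a curve, and Wentzell conditions, are obtained by identifying traces in the same way.
\item \emph{Cooperative systems} correspond to several copies of the same domain.
\end{enumerate}

Two further conditions appear in some of the statements. We call $\m$ \emph{subcritical} if on each cell there are $C,\gamma>0$ such that
\begin{equation}\label{sub}
\int h^2\,d\m\le\e\|\nabla h\|_{L^2}^2+C\e^{-\gamma}\|h\|_{L^2}^2\qquad\text{for }h\in H^1(Q_i),\ 0<\e\le1 .
\end{equation}
This holds if $\m(B_r)\le Cr^{n_i-2+\alpha}$ for some $\alpha>0$ and all balls of radius $r\le1$ \cite[Section 1.4]{Maz}. In particular, it holds for bounded coefficients and bounded exchange rates on Lipschitz hypersurfaces.

We say that \emph{G\aa rding's inequality} holds if for each $\Omega$ there are $C,M>0$ such that
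\begin{equation}\label{garding}
\|\varphi\|_\Hs^2\le C\,\B_{-M}(\varphi,\varphi)\qquad\text{for }\varphi\in\Hs_\Omega .
\end{equation}
This is the usual condition under which Dirichlet problems can be solved. It holds when $\m+J_1$ is subcritical, but it is weaker. For instance, it is preserved when any diffuse measure is added to $V$.

\subsection{Statement of the results}

The first two theorems extend \cite[Theorems 2.1 and 2.2]{BDR} to this setting. In both, we assume \eqref{garding}, and that either $n_i\le3$ for all $i$ or $\m$ is subcritical.

\begin{theorem}\label{eigenfunction}
We have $\lambda_1<+\infty$. If $\lambda_1>-\infty$, then $\B_{\lambda_1}$ has a positive global solution. If there are infinitely many cells, then $\B_\lambda$ has a positive global solution if and only if $\lambda\le\lambda_1$.
\end{theorem}

\begin{theorem}\label{truncated}
For each $\Omega$ there is a smallest real number $\lambda=\lambda_1(\Omega)$ for which $\B_\lambda$ has a non-zero solution in $\Omega$ belonging to $\Hs_\Omega$. This solution can be chosen non-negative. If $\Omega_k$ increases to $Y$, then
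\[
\lambda_1(\Omega_k)\searrow\lambda_1 .
\]
The forms $\B$ and $\B^*$ have the same $\lambda_1$. If $\B=\B^*$, then $\lambda_1$ is the infimum of $\B(\varphi,\varphi)/\langle\varphi,\varphi\rangle$ over $0\ne\varphi\in\bigcup_\Omega\Hs_\Omega$.
\end{theorem}

These results rest on two Harnack inequalities. To state them, fix a compact set $Z\subset Y$ and choose:
\begin{itemize}
\item a finite, strongly connected family $F$ of cells, with union $X_F$, that contains every cell whose image meets $Z$;
\item a set $\Omega$ containing $Z\cup\pi(X_F)$;
\item a coupling $K_0\le K+J+P$ whose graph already makes $F$ strongly connected.
\end{itemize}
Such choices always exist. The coupling $K_0$ records a lower bound on the exchanges. A constant is \emph{structural} if it depends only on the cells, on $\pi,Z,F,\Omega,K_0$, and on the ellipticity constants of $A$ on the cells whose images meet $\Omega$. We set
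\[
\M:=\m(\pi^{-1}(\Omega)).
\]
The following theorem is our main result.

\begin{theorem}\label{main}
Assume that the cells of $F$ have dimension at most $3$. Let $u,\tilde u\ge0$ be solutions in $\Omega$. Assume that $\B^*$ has a supersolution $z\ge0$ in $\Omega$, and that none of $u,\tilde u,z$ vanishes identically on $X_F$. Then $u,\tilde u>0$ on $X_F$, and
\[
\sup_{\pi^{-1}(Z)}\frac u{\tilde u}\le e^{C(1+\M)}\inf_{\pi^{-1}(Z)}\frac u{\tilde u},
\]
where $C$ is structural.
\end{theorem}

\begin{req}\label{rem}
The constant does not depend on $z$, and $z$ exists in each of the following cases.
\begin{enumerate}
\item[(a)] The system is symmetric. Take $z=u$.
\item[(b)] The system creates no mass, that is, $\B(\varphi,1)\ge0$ for $0\le\varphi\in\Hs_\Omega$. Take $z=1$.
\item[(c)] The hypotheses of Theorem~\ref{eigenfunction} hold and $u$ is global. Then $\lambda_1\ge0$, and we take for $z$ a generalized principal eigenfunction of $\B^*$. This covers \eqref{model}.
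\end{enumerate}
The hypothesis cannot be dropped. In $\R^3$, both $1$ and $|x|$ solve $-\Delta u+b\cdot\nabla u=0$ with $b=2x/|x|^2\in L^2_{loc}$.
\end{req}

In higher dimensions, the classical inequality holds for subcritical data. Balanced exchanges still need no upper bound.

\begin{theorem}\label{classical}
Let the cells have any dimensions, and let $\m$ be subcritical. Then every solution $u\ge0$ in $\Omega$ satisfies
\[
\sup_{\pi^{-1}(Z)}u\le C\inf_{\pi^{-1}(Z)}u ,
\]
where $C$ depends only on the structural data and on the constants in \eqref{sub}.
\end{theorem}

This contains \cite[Theorem 2.3]{BDR}. It also shows that the constant there stays bounded when the exchange rates tend to infinity with fixed ratios.

For a single equation, Theorem~\ref{main} has the following consequences.

\begin{cor}\label{scalar}
Let $n\le3$, and let $A$ be bounded and uniformly elliptic on $B_1\subset\R^n$. There is $C$, depending only on the ellipticity constants, such that the following hold.
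\begin{enumerate}
\item[(i)] If $A$ is symmetric and $q\in L^1(B_1)$, any two positive solutions $u,\tilde u\in H^1_{loc}\cap L^2_{loc}(|q|dx)$ of $-\dv(A\nabla u)+qu=0$ satisfy
\[
\sup_{B_{1/2}}u/\tilde u\le e^{C(1+\|q\|_{L^1})}\inf_{B_{1/2}}u/\tilde u .
\]
\item[(ii)] If $b\in L^2(B_1)$ is locally bounded, every positive solution $u\in H^1_{loc}$ of $-\dv(A\nabla u)+b\cdot\nabla u=0$ satisfies
\[
\sup_{B_{1/2}}u\le e^{C(1+\|b\|_{L^2}^2)}\inf_{B_{1/2}}u .
\]
\end{enumerate}
Consequently, if $q\in L^1_{loc}(\R^3)$ and $\liminf_{R\to\infty}R^{-1}\int_{B_R}|q|<\infty$, then any two positive solutions of $-\Delta u+qu=0$ in $\R^3$, in the class of (i), are proportional.
\end{cor}

These statements are sharp, already for $A=I$ and smooth coefficients.

\begin{prop}\label{sharp}
For $n=3$, the constants in (i) and (ii) cannot be replaced by subexponential functions of $\|q\|_{L^1}$ and $\|b\|^2_{L^2}$. Moreover, the constant in (ii) cannot be bounded in terms of $\|b\|_{L^p}$ for any $p<2$. For $n\ge4$, the best constants in (i) and (ii) are unbounded even along sequences with $\|q\|_{L^1}\to0$ and $\|b\|_{L^2}\to0$.
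\end{prop}

Here is the idea of Theorem~\ref{main}. The quotient $u/\tilde u$ satisfies an energy inequality with weight $\tilde uz$, from which all exchange and potential terms have disappeared. All we know about this weight is that its logarithm is bounded in $H^1$. In dimension three, this yields a Sobolev inequality outside a set that can be covered by balls with a small sum of radii. Such a set misses most level sets of the distance to $Z$. We run Moser's iteration on the remaining level sets, and then fill in the gaps by a maximum principle.

Section~\ref{s:harnack} proves Theorems~\ref{main} and~\ref{classical}. Section~\ref{s:eigen} proves Theorems~\ref{eigenfunction} and~\ref{truncated}, and then Corollary~\ref{scalar}. The examples for Proposition~\ref{sharp} are in the Appendix.

\section{The Harnack inequalities}\label{s:harnack}

Let $\varrho(x):=\operatorname{dist}(\pi(x),Z)$. Fix $\ell>0$ so small that the closed $\ell$-neighborhood of $Z$ is a compact subset of $\Omega$ and $\{\varrho\le\ell\}\subset X_F$. Unless otherwise stated, $C$ denotes a structural constant.

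A cut-off $\zeta$ satisfies $\zeta(x)=\zeta(y)$ almost everywhere for every coupling. Therefore, for $h,z\in\Hs$,
\begin{equation}\label{comm}
\B(\zeta h,z)-\B(h,\zeta z)=\int_X\big(hA\nabla\zeta\cdot\nabla z-zA\nabla h\cdot\nabla\zeta+hz(b-c)\cdot\nabla\zeta\big)\,dx .
\end{equation}

We use three lemmas. The first controls the logarithm of a supersolution.

\begin{lemma}\label{log}
Let $0\le g\in L^2(X)$ and $0\le u\in\Hs$ satisfy $\B(u,\varphi)\ge\langle g,\varphi\rangle$ for all $0\le\varphi\in\Hs_\Omega$. Let $\e>0$.
\begin{enumerate}
\item[(i)] For every cut-off $\eta$ in $\Omega$, we have $\langle g,\eta^2/(u+\e)\rangle\le C\big(\int|\nabla\eta|^2dx+\int\eta^2d\m\big)$, where $C$ depends only on the ellipticity constants. This holds for any $\Omega$.
\item[(ii)] There is $\kappa_\e\in\R$ such that $\|\log(u+\e)-\kappa_\e\|^2_{H^1(X_F)}\le C(1+\M)$.
\item[(iii)] Either $u=g=0$ on $X_F$, or $u>0$ on $X_F$ and (ii) also holds with $\e=0$.
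\end{enumerate}
\end{lemma}

The second is the energy inequality for the quotient.

\begin{lemma}\label{energy}
Let $u,\tilde u,z$ be as in Theorem~\ref{main}. On $X_F$, set
\[
w:=u/\tilde u,\qquad\rho:=\tilde uz,\qquad k:=|\nabla\log u|+|\nabla\log\tilde u|+|\nabla\log z|+|b|+|c| ,
\]
and $\nabla w:=w\nabla\log w$. Let $\Theta\in C^2([0,\infty))$ satisfy $\Theta,\Theta',\Theta''\ge0$, and let $\zeta$ be a cut-off in $\Omega$ that vanishes on $\{\varrho\ge\ell\}$. Then
\[
\int\zeta\rho\,\Theta''(w)|\nabla w|^2dx\le C\int\rho\,\big(\Theta(w)+w\Theta'(w)\big)\,k\,|\nabla\zeta|\,dx .
\]
\end{lemma}

The third lemma is the only place where the dimension matters. The one-dimensional Hausdorff content $\cont(N)$ is the infimum of $\sum_j\operatorname{diam}N_j$ over countable covers $(N_j)$ of $N$.

\begin{lemma}\label{good}
Let $Q=[0,1]^n$ with $n\le3$, let $0<\delta\le1/2$ and $E\ge1$. Let $\phi\ge0$ satisfy $\|\phi\|_{H^1(Q)}\le E$. There is a Borel set $N\subset Q$ with $\cont(N)\le\delta$ such that, with $G:=Q\setminus N$,
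\begin{gather}
\|e^\phi\|_{L^{18}(G)}\le e^{CE^2},\label{exp}\\
\|f\|_{L^5(G)}\le e^{CE^2}\|e^{-\phi}\nabla f\|_{L^2(Q)}+2\|f\|_{L^2(G)}\qquad\text{for all }f\in H^1(Q).\label{sob}
\end{gather}
Here $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{log}]
Set $\phi:=\log(u+\e)$, $\theta:=u/(u+\e)\in[0,1]$ and $\Phi(x,y):=\phi(y)-\phi(x)$. We test with $\eta^2/(u+\e)\in\Hs_\Omega$. Since $u(y)/(u(x)+\e)\ge e^\Phi-1$, we obtain
\[
\begin{split}
\Big\langle g,\frac{\eta^2}{u+\e}\Big\rangle\le{}&\int\big((A\nabla\phi+\theta c)\cdot(2\eta\nabla\eta-\eta^2\nabla\phi)+\eta^2b\cdot\nabla\phi\big)dx+\int\eta^2dV\\
&-\int\eta^2(e^\Phi-1)\,d(K+J).
\end{split}
\]
As $J$ is balanced, $\int\eta^2\Phi\,dJ=0$. Moreover, both $e^\Phi$ and $e^\Phi-1-\Phi$ are at least $(\Phi^+)^2/2$, and $\Phi=0$ $P$-a.e. Young's inequality therefore gives
\begin{equation}\label{logest}
\Big\langle g,\frac{\eta^2}{u+\e}\Big\rangle+\int\eta^2|\nabla\phi|^2dx+\int\eta^2(\Phi^+)^2d(K+J+P)\le C\Big(\int|\nabla\eta|^2dx+\int\eta^2d\m\Big).
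\end{equation}
This proves (i).

Now take $\eta\le1$ with $\eta=1$ on $X_F$, and write $E_0:=\sqrt{1+\M}$. Let $\phi_i$ be the mean of $\phi$ on a cell $Q_i$ of $F$. By Poincar\'e's inequality, $\|\phi-\phi_i\|_{H^1(Q_i)}\le CE_0$. Hence $\{x\in Q_i:|\phi-\phi_i|>tE_0\}$ has capacity at most $C/t^2$.

Suppose that $Q_i,Q_j$ are in $F$ and $K_0(Q_i\times Q_j)>0$. The marginals of $K_0$ are diffuse. So, for a structural $t$, the pairs $(x,y)\in Q_i\times Q_j$ with $|\phi(x)-\phi_i|\le tE_0$ and $|\phi(y)-\phi_j|\le tE_0$ carry at least half of this mass. On these pairs $\Phi\ge\phi_j-\phi_i-2tE_0$, and \eqref{logest} yields $\phi_j-\phi_i\le CE_0$. By strong connectedness, $|\phi_j-\phi_i|\le CE_0$ for all cells of $F$. This proves (ii), with $\kappa_\e$ the mean of $\phi$ on one fixed cell.

Finally, $\kappa_\e$ decreases as $\e\searrow0$. If it tends to $-\infty$, then $u=0$ on $X_F$ by (ii), and $g=0$ there by (i). Otherwise $\log(u+\e)$ is bounded in $H^1(X_F)$ and (ii) passes to the limit. In that case $\{u=0\}\cap X_F$ has capacity $O(|\log\e|^{-2})$, hence zero.
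\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
By Lemma~\ref{log}, applied to $\B$ and to $\B^*$, the functions $u,\tilde u,z$ are positive on $X_F$ and their logarithms lie in $H^1(X_F)$. We may assume that $\Theta''$ has bounded support. Indeed, truncating $\Theta''$ while keeping $\Theta(0)$ and $\Theta'(0)$ decreases the right-hand side, and the left-hand side is recovered by monotone convergence.

Set
\[p:=\Theta'(w),\qquad \tilde p:=\Theta(w)-w\Theta'(w),\qquad h:=\tilde u\,\Theta(w)=pu+\tilde p\tilde u .
\]
Then $p$ and $\tilde p$ are bounded Lipschitz functions of $\log w$, so they belong to $H^1(X_F)$. The function $h\ge0$ is a Lipschitz function of $(u,\tilde u)$, so it extends to an element of $\Hs$. We have
\[
\nabla p=\Theta''(w)\nabla w,\qquad\nabla\tilde p=-w\nabla p,\qquad\nabla h=p\nabla u+\tilde p\nabla\tilde u,\qquad\nabla u-w\nabla\tilde u=\tilde u\nabla w .
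\]
By convexity of $\Theta$,
\[
p(x)u(y)+\tilde p(x)\tilde u(y)=\tilde u(y)\big[\Theta(w(x))+\Theta'(w(x))(w(y)-w(x))\big]\le h(y).
\]
Let $\psi:=\zeta\min(z,L)$ with $L>0$. The functions $p\psi$ and $\tilde p\psi$ belong to $\Hs_\Omega$. Inserting the relations above in \eqref{form}, we find
\[
0=\B(u,p\psi)+\B(\tilde u,\tilde p\psi)\ge\B(h,\psi)+\int\psi\tilde u\,\Theta''(w)A\nabla w\cdot\nabla w\,dx .
\]
Let $L\to\infty$, so that $\psi\to\zeta z$ in $\Hs_\Omega$. Since $z$ is a supersolution of $\B^*$, we have $\B(\zeta h,z)\ge0$. Hence
\[
\int\zeta\rho\,\Theta''(w)A\nabla w\cdot\nabla w\,dx\le\B(\zeta h,z)-\B(h,\zeta z).
\]
We conclude with \eqref{comm}, because $hz=\rho\,\Theta(w)$ and $z|\nabla h|\le\rho\,(\Theta(w)+w\Theta'(w))\,k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
We work in $[0,1)^n$ with half-open dyadic cubes, and write $r_S$ for the side of a cube $S$. Let $S_j(x)$ be the cube of side $2^{-j}$ containing $x$. For a function $h$, let $h_j(x)$ be its mean on $S_j(x)$. Set
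\[
a_j:=2^{-j}|\nabla\phi|_j,\qquad\Sigma:=\sum_{j\ge0}a_j^2 .
\]

\emph{Step 1. The exceptional set.} We recall the dyadic Carleson embedding theorem \cite{NTV}. If numbers $\alpha_S\ge0$ satisfy $\sum_{S\subset R}\alpha_S\le C_0|R|$ for all dyadic cubes $R$, then
\[
\sum_S\alpha_S\Big(\frac1{|S|}\int_Sh\Big)^2\le4C_0\|h\|_{L^2}^2 .
\]
Let $\sigma$ be a measure with $\sigma(S)\le Cr_S^{n-2}$ for all $S$. The numbers $\alpha_S=r_S^2\sigma(S)$ satisfy $\sum_{S\subset R}\alpha_S=\frac43r_R^2\sigma(R)\le C|R|$. Taking $h=|\nabla\phi|$, we get
\begin{equation}\label{carleson}
\int\Sigma\,d\sigma\le CE^2 .
\end{equation}
Let $N:=\{\Sigma>LE^2\}$. If $n\le2$, Dirac masses are allowed in \eqref{carleson}, so $N$ is empty for large $L$. If $n=3$, Frostman's lemma \cite[Theorem 8.8]{Mat} provides a measure $\sigma$ carried by $N$, with $\sigma(B_r)\le r$ for all balls and $\cont(N)\le C\sigma(N)$. Thus $\cont(N)\le C/L$. We fix $L=L(\delta)$ such that $\cont(N)\le\delta$. In all cases $|N|\le\delta^3<1/4$.

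Poincar\'e's inequality gives $|\phi_{j+1}-\phi_j|\le Ca_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sqrt}
a_j\le CE\quad\text{and}\quad\phi_j\le CE\sqrt{j+1}\qquad\text{on }G,\text{ for all }j\ge0 .
\end{equation}
Since $CE\sqrt{j+1}\le(j+1)/100+25C^2E^2$, we also have
\begin{equation}\label{sum}
\sum_{j\ge0}2^{-j/10}e^{CE\sqrt{j+1}}\le e^{C'E^2}.
\end{equation}

\emph{Step 2. Proof of \eqref{exp}.} By Poincar\'e's inequality, $\|\phi-\phi_j\|_{L^2(Q)}\le C2^{-j}E$. So $|\phi-\phi_j|\le E$ outside a set of measure $C4^{-j}$. With \eqref{sqrt}, this gives
\[
\big|\{x\in G:\ \phi(x)>CE\sqrt{j+1}\}\big|\le C4^{-j}.
\]
Summing over $j$ and using \eqref{sum}, we obtain \eqref{exp}.

\medskip
\emph{Step 3. Proof of \eqref{sob}.} Let $h:=e^{-\phi}|\nabla f|$, and let $f^j(x)$ be a median of $f$ on $S_j(x)$. We claim that
\begin{equation}\label{median}
|f^{j+1}-f^j|\le C2^{-j}e^{\phi_j+Ca_j}h_j .
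\end{equation}
By scaling it is enough to treat $j=0$. Fix one of the $2^n$ subcubes, with median $f^1$, and assume for instance that $f^1\ge f^0$. The set $\mathcal P$ of pairs $(x,y)\in Q\times Q$ with $f(x)\le f^0$ and $f(y)\ge f^1$ has measure at least $1/32$.

For any $\xi\ge0$,
\[
\int_Q\int_Q\int_0^1\xi(x+t(y-x))\,dt\,dx\,dy\le2^n\int_Q\xi .
\]
This follows by changing the variable $x$ for $t\le1/2$ and the variable $y$ for $t\ge1/2$. We also have $\int_Q|\phi-\phi_0|\le Ca_0$, and for almost every pair $(x,y)$ the functions $f$ and $\phi$ are absolutely continuous on the segment $[x,y]$. By Chebyshev's inequality, there is such a pair in $\mathcal P$ with
\[
|\phi(x)-\phi_0|\le Ca_0,\qquad\int_{[x,y]}|\nabla\phi|\le Ca_0,\qquad\int_{[x,y]}h\le Ch_0 .
\]
Then $\phi\le\phi_0+Ca_0$ on the whole segment. Hence
\[
f^1-f^0\le f(y)-f(x)\le\int_{[x,y]}e^\phi h\le Ce^{\phi_0+Ca_0}h_0 ,
\]
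which is \eqref{median}.

Since $h_j$ is constant on cubes of volume at least $2^{-3j}$, we have $\|h_j\|_{L^5}\le2^{9j/10}\|h\|_{L^2}$. Moreover, $f^j\to f$ at Lebesgue points. Summing \eqref{median} and using \eqref{sqrt} and \eqref{sum}, we find
\[
\|f-f^0\|_{L^5(G)}\le e^{CE^2}\|h\|_{L^2(Q)} .
\]
Finally, $|f|\ge|f^0|$ on a subset of $G$ of measure at least $1/4$. So $|f^0|\le2\|f\|_{L^2(G)}$, and \eqref{sob} follows.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Lemma~\ref{energy}. By Lemma~\ref{log}, after multiplying $u,\tilde u,z$ by positive constants, the function
\[
\phi:=|\log u|+|\log\tilde u|+|\log z|
\]
satisfies $\|\phi\|_{H^1(X_F)}+\|k\|_{L^2(X_F)}\le E$, where $E^2=C(1+\M)\ge1$. Note that $e^{-\phi}\le\rho\le e^\phi$ and $w\le e^\phi$. It suffices to prove that $w\le e^{CE^2}$ on $\pi^{-1}(Z)$, since $u$ and $\tilde u$ can then be exchanged.

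\medskip
\emph{Step 1. Cut-offs that avoid the exceptional set.} Apply Lemma~\ref{good} in each cell of $F$. Let $N$ be the union of the exceptional sets, and let $G:=X_F\setminus N$. Since $\varrho$ is Lipschitz on each cell, a structural choice of $\delta$ ensures that $\varrho(N)$ has outer Lebesgue measure less than $\ell/2$. So there is a compact set $\Lambda\subset[0,\ell]\setminus\varrho(N)$ with $|\Lambda|\ge\ell/2$. Define
\[
\tau(x):=\frac{|\Lambda\cap[0,\varrho(x)]|}{|\Lambda|},\qquad G_t:=G\cap\{\tau<t\}.
\]
Then $\tau=0$ on $\pi^{-1}(Z)$, $\tau=1$ on $\{\varrho\ge\ell\}$, and $|\nabla\tau|\le C$. Moreover, $\tau$ is constant near each point of $N$.

Consequently, for $t\le1$, any non-negative Lipschitz function of $\tau$ that vanishes for $\tau\ge t$ is a cut-off allowed in Lemma~\ref{energy}. Its gradient vanishes a.e.\ outside $G_t$.

\medskip
\emph{Step 2. Iteration on $G$.} Let $1/2\le s<t\le1$, $s':=(s+t)/2$, $\beta\ge2$ and $f:=w^{\beta/2}$. Apply Lemma~\ref{energy} with $\Theta(w)=w^\beta$ and with a piecewise linear $\zeta(\tau)$, equal to $1$ for $\tau\le s'$ and to $0$ for $\tau\ge t$. By H\"older's inequality with $\frac1{18}+\frac12+\frac49=1$, and by \eqref{exp},
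\[
\int_{\{\tau<s'\}}\rho|\nabla f|^2\le\frac{C\beta}{t-s}\int_{G_t}\rho\,k\,f^2\le\frac{\beta e^{CE^2}}{t-s}\|f\|^2_{L^{9/2}(G_t)} .
\]
Next, take a piecewise linear $\eta(\tau)$, equal to $1$ for $\tau\le s$ and to $0$ for $\tau\ge s'$. The function $\min(f,L)$ is a Lipschitz function of $\log w$, so it belongs to $H^1(X_F)$. Apply \eqref{sob} to $\eta\min(f,L)$ in each cell, use $e^{-2\phi}\le\min(\rho,1)$, and let $L\to\infty$. This gives
\[
\|f\|_{L^5(G_s)}\le\frac{\beta e^{CE^2}}{t-s}\|f\|_{L^{9/2}(G_t)} .
\]
Let $\chi:=10/9$, $p_j:=\frac92\chi^j$ and $t_j:=\frac12+2^{-j-1}$. With $\beta=2\chi^j$, the last inequality yields
\[
\|w\|_{L^{p_{j+1}}(G_{t_{j+1}})}\le\big(e^{CE^2}3^j\big)^{\chi^{-j}}\|w\|_{L^{p_j}(G_{t_j})} .
\]
The initial norm is at most $e^{CE^2}$ by \eqref{exp}. Letting $j\to\infty$, we find a number $w_*=e^{CE^2}$ such that $w\le w_*$ a.e.\ on $G_{1/2}$.

\medskip
\emph{Step 3. Filling in the exceptional set.} Apply Lemma~\ref{energy} with $\zeta=(1-2\tau)^+$ and $\Theta(w)=((w-w_*)^+)^3$. The right-hand side vanishes by Steps 1 and 2. Hence $\nabla w=0$ a.e.\ on $\{\zeta>0,\ w>w_*\}$.

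It follows that $\xi:=\zeta\,(\log w-\log w_*)^+\in H^1(X_F)$ has zero gradient, so it is constant on each cell. But $\xi=0$ a.e.\ on $G$, and $G$ has positive measure in each cell. Thus $\xi\equiv0$. Therefore $w\le w_*$ a.e., and hence q.e., on the open set $\{\tau<1/2\}$, which contains $\pi^{-1}(Z)$.
\end{proof}

For Theorem~\ref{classical} we use the Bombieri--Giusti lemma, in the following form \cite[Lemma 2.2.6]{SC}. Let $(U_t)_{1/2\le t\le1}$ be increasing sets of finite positive measure. Suppose that a function $f>0$ satisfies
\begin{equation}\label{bg}
\sup_{U_s}f^p\le\frac{C}{(t-s)^{\gamma}}\int_{U_t}f^p\qquad\text{for }\tfrac12\le s<t\le1,\ 0<p\le1,
\end{equation}
and that $|\{x\in U_1:\log f>L\}|\le C/L$ for all $L>0$. Then $\sup_{U_{1/2}}f$ is bounded in terms of $C,\gamma$ and $|U_1|$. This lemma needs information on $\log f$ at one scale only, which is why strata of different dimensions cause no difficulty.

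\begin{proof}[Proof of Theorem \ref{classical}]
Here constants may also depend on those in \eqref{sub}, which bound $\M$. Choose $\chi>1$ such that $H^1(X_F)\subset L^{2\chi}(X_F)$, and let $\kappa:=1-\chi^{-1/2}$. Set $\bar u:=u+\e$.

\medskip
\emph{Step 1. Energy estimate for powers.} Let $\beta\in\R$ with $|\beta-1|\ge\kappa$, and let $\iota:=\operatorname{sign}(\beta-1)$. Put $f:=\bar u^{\beta/2}$ if $\beta\le2$, and $f:=\bar u\min(\bar u,L)^{\beta/2-1}$ if $\beta>2$. Then $f^2/\bar u=\Psi(u)$ for a Lipschitz function $\Psi$, and
\[
\kappa\Psi/\bar u\le\iota\Psi'\le(1+|\beta|)\Psi/\bar u .
\]
We test the system with $\iota\eta^2\Psi(u)$, where $\eta$ is a cut-off in $\Omega$ vanishing on $\{\varrho\ge\ell\}$.

A primitive $\Theta$ of $\iota\Psi$ is convex. So the term in $J$ is at least $\int\eta^2(\Theta(u(x))-\Theta(u(y)))\,dJ$, which is zero. The term in $K$ is non-negative if $\iota=-1$. If $\iota=1$, it is at least $-\int\eta^2f^2d\m$, because $\Psi(u(x))u(y)\le f(x)^2+f(y)^2$. Young's inequality now gives
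\[
\int\eta^2f^2|\nabla\log\bar u|^2\le C(1+|\beta|)^2\Big(\int f^2|\nabla\eta|^2+\int\eta^2f^2d\m\Big).
\]
We have $|\nabla f|\le|\beta|f|\nabla\log\bar u|$. So the last integral can be absorbed by applying \eqref{sub} to $\eta f$, with a parameter of order $(1+|\beta|)^{-4}$. By Sobolev's inequality, there is $\gamma'>0$ such that
\begin{equation}\label{moser}
\|\eta f\|_{L^{2\chi}}^2\le C(1+|\beta|)^{\gamma'}\int(\eta^2+|\nabla\eta|^2)f^2 .
\end{equation}
Letting $L\to\infty$, this holds with $f=\bar u^{\beta/2}$ in all cases.

\medskip
\emph{Step 2. Conclusion.} Let $U_t:=\{\varrho<t\ell\}$. Suppose first that $p=\chi^{-i-1/2}$ for an integer $i\ge0$. The exponents $\beta=\pm p\chi^j$, $j\ge0$, satisfy $|\beta-1|\ge\kappa$ and $|\beta|\le\chi^j$. Iterating \eqref{moser} on the sets $U_{s+2^{-j}(t-s)}$ gives \eqref{bg} for $\bar u$ and for $1/\bar u$, with constants independent of $p$. Every $p\in(0,1]$ exceeds such an exponent by a factor at most $\chi$, so H\"older's inequality extends \eqref{bg} to all $p\in(0,1]$.

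By Lemma~\ref{log}(ii), the Bombieri--Giusti lemma applies to $e^{-\kappa_\e}\bar u$ and to its inverse. Hence $\sup_{U_{1/2}}\bar u\le C\inf_{U_{1/2}}\bar u$. We conclude by letting $\e\to0$.
\end{proof}

\section{The generalized principal eigenvalue}\label{s:eigen}

In Sections~\ref{s:trunc} and~\ref{s:conv} we work under the hypotheses of Theorems~\ref{eigenfunction} and~\ref{truncated}. We follow the exhaustion strategy of \cite{BR,BDR}.

\subsection{Principal eigenvalue on truncated domains}\label{s:trunc}

We use the Krein--Rutman theorem \cite{KR} in the following form. If a compact, positivity preserving operator on $L^2$ has spectral radius $r>0$, then both it and its adjoint have a non-negative eigenfunction with eigenvalue $r$.

\begin{prop}\label{dirichlet}
The eigenvalue $\lambda_1(\Omega)$ exists and has a non-negative eigenfunction. It is the same for $\B$ and $\B^*$, it is non-increasing in $\Omega$, and $\lambda_1\le\lambda_1(\Omega)$. Moreover:
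\begin{enumerate}
\item[(i)] If $\lambda<\lambda_1(\Omega)$ and $0\le g\in L^2(X)$, there is $0\le u\in\Hs_\Omega$ with $\B_\lambda(u,\cdot)=\langle g,\cdot\rangle$ on $\Hs_\Omega$.
\item[(ii)] If there are infinitely many cells, then for each $\Omega$ there is $\Omega'\supset\Omega$ with $\lambda_1(\Omega')<\lambda_1(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The resolvent.} Take $M$ as in \eqref{garding}; it may be increased at will. By the Lax--Milgram theorem, for $g\in L^2(X)$ there is a unique $T_\Omega g\in\Hs_\Omega$ with $\B_{-M}(T_\Omega g,\cdot)=\langle g,\cdot\rangle$ on $\Hs_\Omega$. The operator $T_\Omega$ involves finitely many cells and is compact on $L^2$. Its adjoint is the operator associated with $\B^*$.

If $\psi\in\Hs$ and $\psi^+\in\Hs_\Omega$, then $\B_{-M}(\psi^-,\psi^+)=-\int\psi^+(x)\psi^-(y)\,d(K+J)\le0$. By \eqref{garding}, $\B_{-M}(\psi,\psi^+)\le0$ therefore implies $\psi\le0$. Applying this to $-T_\Omega g$ and to $T_\Omega g-u$, we get for $g\ge0$
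\begin{equation}\label{comparison}
0\le T_\Omega g\le u\quad\text{whenever }0\le u\in\Hs\text{ and }\B_{-M}(u,\varphi)\ge\langle g,\varphi\rangle\text{ for all }0\le\varphi\in\Hs_\Omega .
\end{equation}
In particular, $0\le T_\Omega\le T_{\Omega'}$ if $\Omega\subset\Omega'$.

\medskip
\emph{Step 2. The eigenvalue.} Let $r$ be the spectral radius of $T_\Omega$. For $-M\le\lambda<1/r-M$, the series $u=\sum_{j\ge0}(\lambda+M)^jT_\Omega^{j+1}g$ solves the problem in (i).

Take $g=\mathbf 1_{\pi^{-1}(\Omega)}$ and $\lambda>0$. Then $\B(u,\cdot)=\langle\lambda u+g,\cdot\rangle$, and $\lambda u+1\ge\lambda(u+\e)$ for small $\e$. Lemma~\ref{log}(i) shows that such $\lambda$ are bounded above. Hence $r>0$.

By the Krein--Rutman theorem, $\lambda_1(\Omega):=1/r-M$ is an eigenvalue of both $\B$ and $\B^*$, with non-negative eigenfunctions $\psi$ and $\psi^*$. It is the smallest real eigenvalue, since any real eigenvalue $\lambda$ satisfies $0<1/(\lambda+M)\le r$. The monotonicity in $\Omega$ follows from Step 1.

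Let $u\ge0$, $u\not\equiv0$, be a global supersolution of $\B_\lambda$, with $\lambda>-M$. It is positive by Lemma~\ref{log}. By \eqref{comparison}, $(\lambda+M)T_\Omega u\le u$. Pairing with $\psi^*$ gives $(\lambda+M)r\le1$. Thus $\lambda_1\le\lambda_1(\Omega)$.

\medskip
\emph{Step 3. Proof of (ii).} Let $F$ be a finite strongly connected family containing all cells whose image meets $\overline\Omega$, and at least one other cell $Q'$. Take $\Omega'\supset\overline\Omega\cup\pi(X_F)$, and set $T:=\mathbf 1_{X_F}T_{\Omega'}\mathbf 1_{X_F}$. Then $T_\Omega\le T\le T_{\Omega'}$.

By Lemma~\ref{log}(iii), $T$ and $T^*$ map non-zero non-negative functions on $X_F$ to positive ones. So $T^*$ has an eigenfunction that is positive on $X_F$, with eigenvalue the spectral radius $r(T)$. Moreover $T\psi\ge r\psi$, with strict inequality on $Q'$. Pairing with that eigenfunction gives $r(T)>r$. Hence $\lambda_1(\Omega')<\lambda_1(\Omega)$.
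\end{proof}

\subsection{Convergence of $\lambda_1(\Omega_k)$ to $\lambda_1$}\label{s:conv}

\begin{proof}[Proofs of Theorems \ref{eigenfunction} and \ref{truncated}]
Let $\bar\lambda:=\inf_\Omega\lambda_1(\Omega)$. By Proposition~\ref{dirichlet}, $\lambda_1(\Omega_k)\searrow\bar\lambda$ and $\lambda_1\le\bar\lambda<+\infty$. The number $\bar\lambda$ is the same for $\B$ and $\B^*$. If $\B=\B^*$, then $T_\Omega$ is self-adjoint, and $\bar\lambda$ is the infimum of the Rayleigh quotient.

If there are finitely many cells, then $\Hs_{\Omega_k}=\Hs$ for large $k$. The corresponding eigenfunction is global, it is positive by Lemma~\ref{log}, and the proof is complete.

Assume now that there are infinitely many cells $Q_0,Q_1,\dots$ It remains to construct a positive global solution of $\B_\lambda$ for every real $\lambda\le\bar\lambda$.

\medskip
\emph{Step 1. Approximate solutions.} By Proposition~\ref{dirichlet}(ii), $\lambda<\lambda_1(\Omega)$ for all $\Omega$. Choose $\Omega'_j\supset\Omega_j$ containing the image of a finite strongly connected family that includes $Q_0$ and $Q_j$. Let $u_j\in\Hs_{\Omega'_j}$ be given by Proposition~\ref{dirichlet}(i) with $g=\mathbf 1_{Q_j}$. By Lemma~\ref{log}(iii), $u_j>0$ on $Q_0$, and we normalize it by $\int_{Q_0}u_j=1$.

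The sets $\pi(Q_j)$ leave every compact set. So, for each $\Omega$, the function $u_j$ is a solution of $\B_\lambda$ in $\Omega$ for all $j\ge j_0(\Omega)$.

\medskip
\emph{Step 2. Local bounds.} Let $Z\supset\pi(Q_0)$ be compact, and choose $F$ and $\Omega$ accordingly. If $\m$ is subcritical, Theorem~\ref{classical} gives $u_j\le C$ on $\pi^{-1}(Z)$ for $j\ge j_0$.

If all cells have dimension at most $3$, apply Proposition~\ref{dirichlet}(i) to $\B^*$ with $g=\mathbf 1_{X_F}$. This gives a supersolution $z$ of $\B_\lambda^*$ in $\Omega$, positive on $X_F$. Theorem~\ref{main} then gives $u_j\le Cu_{j_0}$ on $\pi^{-1}(Z)$ for $j\ge j_0$, because $\inf_{Q_0}u_j/u_{j_0}\le1$.

In both cases $(u_j)$ is bounded in $L^2$ on each cell. For a cut-off $\eta$ and large $j$, we have $\B_\lambda(u_j,\eta^2u_j)=0$. By \eqref{comm} and the identity $\eta\nabla u_j=\nabla(\eta u_j)-u_j\nabla\eta$,
\[
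\B_\lambda(\eta u_j,\eta u_j)\le C\|u_j\nabla\eta\|_{L^2}\big(\|\eta u_j\|_\Hs+\|u_j\nabla\eta\|_{L^2}\big).
\]
By \eqref{garding}, the norms $\|\eta u_j\|_\Hs$ are bounded.

\medskip
\emph{Step 3. Passing to the limit.} By diagonal extraction, there is $0\le u\in\Hs$ such that $\eta u_j\to\eta u$ weakly in $\Hs_\Omega$ and strongly in $L^2$, for every $\Omega$ and every cut-off $\eta$ in $\Omega$. Then $u$ is a global solution of $\B_\lambda$ with $\int_{Q_0}u=1$. It is positive by Lemma~\ref{log}.
\end{proof}

\subsection{Consequences for a single equation}

\begin{proof}[Proof of Corollary \ref{scalar}]
Take $Y=B_1$, covered by cells as in Example 1, with $Z=\overline B_{1/2}$ and $K_0=P$. Distributional solutions in the stated classes are solutions in our sense, as one sees by truncating and mollifying the test functions. Statement (i) follows from Theorem~\ref{main} and Remark~\ref{rem}(a). Statement (ii) follows from Theorem~\ref{main} with $\tilde u=1$ and Remark~\ref{rem}(c).

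For the last assertion, the rescaled potential $R^2q(R\,\cdot)$ has $L^1(B_1)$ norm $R^{-1}\int_{B_R}|q|$. Applying (i) along a sequence $R\to\infty$, we get $\sup_{\R^3}u/\tilde u\le C\inf_{\R^3}u/\tilde u$ for any two positive solutions. Let $t:=\inf u/\tilde u$. By Lemma~\ref{log}, the solution $u-t\tilde u$ is either zero or positive. Its quotient by $\tilde u$ has infimum zero, so the same inequality shows that it is zero.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $x=(t,y)\in\R\times\R^m$, where $m=n-1\ge2$. Let $\psi(y)$ be a smooth radial function, and set
\[
\tilde u:=e^\psi,\qquad q:=\Delta\psi+|\nabla\psi|^2,\qquad b:=-2\nabla\psi ,
\]
\[
w(t,y):=1-t^2+\int_0^{|y|}\frac2{\tilde u(r)^2r^{m-1}}\int_0^r\tilde u(s)^2s^{m-1}\,ds\,dr .
\]
Then $w>0$ in $B_1$ and $\dv(\tilde u^2\nabla w)=0$. Hence $-\Delta w+b\cdot\nabla w=0$, and both $\tilde u$ and $u:=w\tilde u$ solve $-\Delta u+qu=0$. The best constants in (i) and (ii) are therefore at least $\sup_{B_{1/2}}w/\inf_{B_{1/2}}w$. Since $w(0)=1$, whenever $\tilde u\le16$ for $|y|\ge1/4$ we have
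\[
\frac{\sup_{B_{1/2}}w}{\inf_{B_{1/2}}w}\ge c_0\int_{|y|<1/4}\tilde u^2\,dy ,
\]
where $c_0>0$ depends only on $n$.

Let $n=3$ and $\psi=-\log(|y|^2+\e^2)$. Then $|q|+|b|^2\le C/(|y|^2+\e^2)$, so $\|q\|_{L^1}+\|b\|_{L^2}^2\le C\log(1/\e)$. The quotient above is at least $\e^{-2}/C$. This shows that the exponential dependence is optimal.

Now let $n\ge3$ and $\psi=m\log(1/\e)\,\xi(y/\e)$, where $\xi$ is a smooth radial function supported in the unit ball and equal to $1$ near the origin. The quotient is at least $\e^{-m}/C$, which tends to infinity as $\e\to0$. On the other hand,
\[
\|q\|_{L^1}\le C\e^{m-2}|\log\e|^2,\qquad\|b\|_{L^p}^p\le C\e^{m-p}|\log\e|^p .
\]
The first quantity tends to zero if $n\ge4$, and the second if $p<n-1$. This proves the remaining assertions.
\end{proof}

\end{document}
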